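\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Equivariant rigidity from Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorems of Heller, Ravi and {\O}stv{\ae}r
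for equivariant pseudo pretheories. It rests on Hensel's lemma and the finiteness
of coherent cohomology, and needs neither \'etale cohomology nor good
compactifications.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Rigidity originates in the work of Suslin \cite{Sus83}, Gillet--Thomason
\cite{GT84}, and Gabber \cite{Gab92} on algebraic $K$-theory with finite
coefficients. Suslin and Voevodsky \cite[Section~4]{SV96} extended it to homotopy
invariant torsion presheaves with transfers. Heller, Ravi and {\O}stv{\ae}r
\cite{HRO} introduced an equivariant form of the pseudo pretheories of
Friedlander--Suslin \cite{FS02}, which includes equivariant $K$-theory and Bredon
motivic cohomology, and proved rigidity for these at points with arbitrary
stabilizers.

The purpose of this paper is to give an elementary proof of their main result
\cite[Theorem~1.1]{HRO}, in the following form (see Theorems~\ref{thm:suslin}
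and~\ref{thm:gabber}).

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $k$ a field in which $|G|$ is invertible. Let $F$ be
a homotopy invariant equivariant pseudo pretheory on smooth $G$-schemes over $k$,
each of whose sections is killed by some integer invertible in $k$.
\begin{enumerate}
\item
Let $W$ be a smooth affine $G$-scheme, $w\in W$ a closed point, and
$S=\spec(\OO^h_{W,Gw})$. If $X\to S$ is a smooth affine equivariant curve, then
any two equivariant sections $i_1,i_2\colon S\to X$ that agree on the closed orbit
induce the same map $F(X)\to F(S)$.
\item
Suppose that all representations of $G$ over $k$ are sums of one dimensional ones.
If $x$ is a closed point of a smooth affine $G$-scheme $X$ and $k(x)/k$ is
separable, then the natural map $F(Gx)\to F(\spec(\OO^h_{X,Gx}))$ is an
isomorphism.
\end{enumerate}
\end{theorem}

In \cite{HRO}, the curve in (1) is also required to have an equivariant good
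compactification. The proof there identifies equivariant Suslin homology with a
relative Picard group, using \cite{HVO}, expresses that group by equivariant
\'etale cohomology, and applies an equivariant proper base change theorem. To
deduce (2), one must then construct good compactifications of \'etale
neighborhoods.

We replace these steps by one identity between invariant functions,
\[
\phi\,(1+a)^n=(1+b)(1+c).
\]
Here $\phi$ is given and has divisor $i_2(S)-i_1(S)$. The unknowns $a,b,c$ vanish
modulo the ideal of the closed orbit, $b$ vanishes at infinity, and $c$ is regular
on $X$. The linearized equation is solvable because a coherent $H^1$ is finitely
generated, so the equation itself is solvable by Hensel's lemma. The homotopy
$1+\tau b$ then proves (1). Any equivariant projective closure of $X$ will do, and
so (2) follows by setting coordinates equal to zero one at a time.

Several ideas are borrowed. Reducing rigidity to division by $n$ on a relative
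curve, lifting this division over a Henselian base, and inducting on coordinates
all go back to \cite{GT84,Gab92,SV96}. Linear homotopies of divisors are used in
\cite{SV96}. The closest argument to ours is that of Ananyevskiy--Druzhinin
\cite{AD}, without a group action. They also write down such a homotopy explicitly,
but they take the necessary root of a line bundle from \'etale cohomology and assume
that the boundary is finite over the base. Deriving a multiplicative factorization
from an additive decomposition is the principle of Cartan's lemma, which is used
for curves over complete discrete valuation rings in field patching
\cite{HH10,HHK13}. For equivariant $K$-theory of general Henselian pairs, with
coefficients prime to $|G|$, see Naumann--Ravi \cite{NR}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the definitions
and the two classical results on which we rely. The factorization is established in
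Section~\ref{sec:factor}, and the rigidity theorems in Section~\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

We fix $k$ and $G$ as in Theorem~\ref{thm:main}, and write $\Sm^G_k$ for the
category of smooth separated $k$-schemes of finite type with a $G$-action. The
action on $\A^1=\spec(k[\tau])$ is trivial.

\subsection{Equivariant pseudo pretheories}
A \emph{$G$-curve} is a smooth affine equivariant morphism $X\to S$ of relative
dimension one. If the zero scheme of a function on $X$ is finite over $S$, then the
function is a nonzerodivisor on every fiber. Its zero scheme is therefore an
effective Cartier divisor that is flat over $S$, and it remains a Cartier divisor
after base change.

We only use bases $S$ whose connected components are permuted transitively by $G$.
Call an effective Cartier divisor $D$ on $X$ \emph{admissible} if it is invariant,
nonempty, and finite over $S$. Being finite and flat, it then surjects onto $S$.
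The line bundle $\OO(D)$ has a canonical $G$-linearization. An invariant equation
for $D$ on an invariant open subset trivializes $\OO(D)$ equivariantly there.

\begin{definition}[{\cite[Section~3.2]{HRO}}]\label{def:pseudo}
An \emph{equivariant pseudo pretheory} is an additive presheaf $F$ of abelian
groups on $\Sm^G_k$, together with homomorphisms $\tr_D\colon F(X)\to F(S)$ for the
admissible divisors $D$ on $G$-curves $X\to S$, subject to three axioms.
\begin{enumerate}
\item[(P1)] The maps $\tr_D$ commute with equivariant base change $S'\to S$.
\item[(P2)] For an equivariant section $i$ one has $\tr_{i(S)}=i^*$.
\item[(P3)] One has $\tr_{D+D'}=\tr_D+\tr_{D'}$ whenever the $G$-line bundle
$\OO(D)|_{D'}$ is trivial.
\end{enumerate}
It is \emph{homotopy invariant} if $F(X)\to F(X\times\A^1)$ is bijective for all
$X$.
\end{definition}

As in \cite{HRO}, we extend $F$ and its transfers by filtered colimits to limits of
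smooth $G$-schemes, such as Henselizations and curves over them. The axioms and
homotopy invariance persist.

Suppose that $F$ is homotopy invariant, and let $Z$ be an admissible divisor on
$X\times\A^1\to S\times\A^1$, with fibers $Z_0$ and $Z_1$ at $\tau=0$ and $\tau=1$.
The two restrictions $F(S\times\A^1)\to F(S)$ are equal, so (P1) gives
\begin{equation}\label{eq:homotopy}
\tr_{Z_0}=\tr_{Z_1}\colon F(X)\to F(S).
\end{equation}

\subsection{Henselian bases}
From now on $S=\spec(R)$, where $R=\OO^h_{W,Gw}$ is as in
Theorem~\ref{thm:main}(1). Thus $R$ is a finite product of Noetherian Henselian
local rings. Let $\m$ be its Jacobson radical and $S_0=\spec(R/\m)$ the closed
orbit. We use two standard facts.

\smallskip\noindent
\emph{Hensel's lemma} \cite[Theorem~I.4.2]{Mil80}. Let $f\colon R^s\to R^s$ be a
polynomial map with $f(0)\in\m R^s$ whose Jacobian matrix at $0$ is invertible.
Then $f$ has exactly one zero in $\m R^s$. (For uniqueness, write
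$f(x)-f(y)=A(x-y)$, where $A$ is congruent modulo $\m$ to that Jacobian matrix.)

\smallskip\noindent
\emph{Serre's finiteness theorem} \cite[Theorem~III.5.2]{Har77}. The cohomology
groups of a coherent sheaf on a projective $R$-scheme are finitely generated
$R$-modules.

\section{Equivariant factorization}\label{sec:factor}

We need Hensel's lemma for equivariant equations with values in a module.

\begin{lemma}\label{lem:hensel}
Let $G$ act semilinearly on an $R$-module $L$, and semilinearly on $R^s$ by
permuting the standard basis. Let $\lambda\colon R^s\to L$ be an equivariant linear
surjection. Let $Q\colon R^s\to L$ be an equivariant map given by a polynomial with
coefficients in $L$, whose constant and linear coefficients lie in $\m L$. Then
$\lambda(x)+Q(x)=0$ for some invariant $x\in\m R^s$.
\end{lemma}

\begin{proof}
Lift the coefficients of $Q$ along $\lambda$, choosing the constant and linear ones
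in $\m R^s$. This gives a polynomial map $\widetilde Q\colon R^s\to R^s$ with
$\lambda\widetilde Q=Q$. The average $|G|^{-1}\sum_g g\widetilde Qg^{-1}$ has the
same properties, so we may take $\widetilde Q$ to be equivariant. By Hensel's
lemma, $x+\widetilde Q(x)=0$ has a unique solution in $\m R^s$, and uniqueness
makes it invariant. Now apply $\lambda$.
\end{proof}

Let $X=\spec(B)\to S$ be a $G$-curve, and let $h\in B^G$ be a function whose zero
scheme $E$ is finite over $S$. A finite $G$-stable set of $R$-algebra generators of
$B$ embeds $X$ equivariantly in some $\A^r_S$. Let $P$ be its scheme-theoretic
closure in $\P^r_S$, and let $Y\subset P$ be the hyperplane section at infinity.
Since $E$ is finite over $S$, it is closed in $P$. Hence $E$ and $Y$ are disjoint
invariant effective Cartier divisors on $P$. The open sets $X=P\smallsetminus Y$
and $P\smallsetminus E$ cover $P$ and intersect in $\spec(B_h)$. Put
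\[
J=\Gamma(P\smallsetminus E,\OO(-Y))\subseteq B_h.
\]

\begin{proposition}\label{prop:factor}
Let $n\geq1$ be invertible in $k$, and let $\phi\in 1+\m B_h$ be invariant. There
are invariant elements $a\in\m B_h$, $b\in\m J$ and $c\in\m B$ such that
\[
\phi\,(1+a)^n=(1+b)(1+c).
\]
\end{proposition}

\begin{proof}
For integers $p,q$ let $L(p,q)=\Gamma(P,\OO(pE+qY))\subseteq B_h$. These are
finitely generated $G$-stable $R$-modules. They satisfy
$L(p,q)L(p',q')\subseteq L(p+p',q+q')$, and $B_h$ is the increasing union of the
$L(N,N)$.

The Mayer--Vietoris sequence of the above cover embeds $B_h/(J+B)$ in
$H^1(P,\OO(-Y))$, so this quotient is finitely generated over $R$. Choose $N\geq1$
so large that
\[
B_h=L(N,N)+J+B\qquad\text{and}\qquad \phi-1\in\m L(N,N).
\]
With $M=(n+1)N$ we then have
\begin{equation}\label{eq:additive}
L(M,M)=L(N,N)+L(M,-1)+L(0,M).
\end{equation}
Indeed, write $f\in L(M,M)$ as $a+b+c$ with $a\in L(N,N)$, $b\in J$ and $c\in B$.
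On $X$, the function $b=f-a-c$ is a section of $\OO(ME)$, so $b\in L(M,-1)$. On
$P\smallsetminus E$, the function $c=f-a-b$ is a section of $\OO(MY)$, so
$c\in L(0,M)$.

Choosing finite $G$-stable sets of generators gives an equivariant linear
surjection
\[
R^s\to L(N,N)\oplus L(M,-1)\oplus L(0,M),\qquad x\mapsto(a,b,c).
\]
Expand $\phi(1+a)^n-(1+b)(1+c)=\lambda(x)+Q(x)$, where
\[
\lambda(x)=na-b-c,\qquad
Q(x)=(\phi-1)(1+na)+\phi\sum_{j=2}^n\binom nj a^j-bc.
\]
Both maps are equivariant, and $\lambda\colon R^s\to L(M,M)$ is onto by
\eqref{eq:additive}. The polynomial $Q$ has coefficients in $L(M,M)$. Its constant
and linear coefficients come from $(\phi-1)(1+na)$, so they lie in $\m L(M,M)$.
Lemma~\ref{lem:hensel} gives the required solution.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section $F$ is a homotopy invariant equivariant pseudo pretheory on
$\Sm^G_k$, each of whose sections is killed by an integer invertible in $k$.

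\begin{theorem}[Equivariant Suslin Rigidity]\label{thm:suslin}
Let $X\to S$ be a $G$-curve. If $i_1,i_2$ are equivariant sections that agree on
$S_0$, then $i_1^*=i_2^*\colon F(X)\to F(S)$.
\end{theorem}

\begin{proof}
Fix $n\geq1$ invertible in $k$. It suffices to show that $i_1^*-i_2^*$ is $n$ times
a homomorphism, since it then vanishes on the $n$-torsion of $F(X)$. Write
$X=\spec(B)$, $D_j=i_j(S)$, and $T=i_1(S_0)=i_2(S_0)$. Any open neighborhood of $T$
contains $D_1$ and $D_2$, so we may replace $X$ by an invariant affine neighborhood
of $T$. These are cofinal, as one sees by taking norms of functions.

\smallskip\noindent
\emph{Step 1: an invariant function with divisor $D_2-D_1$.}
Let $I_1=(t)$ and $I_2$ be the ideals of $D_1$ and $D_2$ in the semilocal ring
$\OO=\OO_{X,T}$. By hypothesis $I_1+\m\OO=I_2+\m\OO$, and therefore
\[
1\in t^{-1}I_2+t^{-1}\m\OO.
\]
Both summands are $G$-stable, because $I_1$ and $I_2$ are. Averaging over $G$ gives
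an invariant $\phi\in t^{-1}I_2$ with $\phi-1\in t^{-1}\m\OO$. Since
$t\phi\equiv t$ modulo $\m\OO$ and $\OO/I_2\cong R$ is flat over $R$, we have
\[
I_2=(t\phi)+(I_2\cap\m\OO)=(t\phi)+\m I_2.
\]
By Nakayama's lemma, $I_2=(t\phi)$. Put $h=\prod_{g\in G}gt$. After shrinking $X$
we have
\[
h\in B^G,\qquad \dv(h)=|G|\,D_1,\qquad \phi\in1+\m B_h,\qquad \dv(\phi)=D_2-D_1.
\]
Take $P,Y,J$ as in Section~\ref{sec:factor} and $a,b,c$ as in
Proposition~\ref{prop:factor}. Replacing $h$ by a power, which changes neither
$B_h$ nor $J$, we may assume that $ha$ and $hb$ lie in $\m B$. Let $E=\dv(h)$.

\smallskip\noindent
\emph{Step 2: the homotopy.}
Consider the invariant function $H=h^n(1+\tau b)\in B[\tau]$. Since $b\in J$, the
function $1+\tau b$ is regular on $(P\smallsetminus E)\times\A^1$ and equals $1$ on
$Y\times\A^1$. Its nonvanishing locus is thus a neighborhood of $Y\times\A^1$ in
$P\times\A^1$ that misses the zero scheme of $H$. So this zero scheme is closed in
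$P\times\A^1$. Being proper and affine over $S\times\A^1$, it is finite. Hence
$D_1\times\A^1+\dv(H)$ is admissible, and \eqref{eq:homotopy} gives
\begin{equation}\label{eq:ends}
\tr_{D_1+nE}=\tr_{D},\qquad\text{where } D=D_1+\dv\bigl(h^n(1+b)\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 3: the two ends.}
Let $U\subseteq X$ be the invariant open set where $1+c$ is invertible. Since
$c\in\m B$, it contains the fiber over $S_0$. It therefore contains every closed
subscheme of $X$ that is finite over $S$.

Put $u=h(1+a)\in B^G$. On $U$, the factorization reads
$h^n(1+b)=\phi\,u^n(1+c)^{-1}$. Thus $u$ defines an effective Cartier divisor $E'$
on $U$, and
\[
D=D_1+\dv(\phi)+nE'=D_2+nE'\qquad\text{on }U.
\]
Now $D$ is finite over $S$, so it lies in $U$. Its closed subscheme $E'$ is then
finite over $S$ and closed in $X$, and $D=D_2+nE'$ holds on all of $X$. Moreover
$E'$ contains $T$, because $u\equiv h$ modulo $\m B$. So $E'$ is admissible.

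The invariant equations $h$ and $u$ trivialize $\OO(E)$ and $\OO(E')$ equivariantly
on $U$, and hence on every admissible divisor. Applying (P3) $n$ times to each side
of \eqref{eq:ends}, and then (P2), we obtain
\[
i_1^*+n\tr_E=i_2^*+n\tr_{E'}.\qedhere
\]
\end{proof}

\begin{remark}
The invariant equations in Step~3 matter, because transfers are not additive on
arbitrary admissible divisors. Let $G=\Z/2\Z$ act on the affine line over $k$
through the sign character $\sigma$, and let $D$ be the origin. For equivariant
$K_0$ one has $\tr_{2D}(1)=1+\sigma$, whereas $2\tr_D(1)=2$.
\end{remark}

\begin{theorem}[Equivariant Gabber Rigidity]\label{thm:gabber}
Suppose that all representations of $G$ over $k$ are sums of one dimensional ones.
Let $x$ be a closed point of a smooth affine $G$-scheme $X$, with $k(x)/k$
separable, and let $S=\spec(\OO^h_{X,Gx})$. The inclusion $\iota\colon Gx\to S$ has
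a canonical equivariant retraction $\rho$, and
\[
\rho^*\colon F(Gx)\to F(S)
\]
is an isomorphism with inverse $\iota^*$.
\end{theorem}

\begin{proof}
Write $S_0=Gx=\spec(\kappa)$; this scheme is \'etale over $k$. The ideal of $S_0$ in
$\OO(X)$ is a union of finite dimensional representations, so it is spanned by
eigenvectors of $G$. Among these choose a regular system of parameters
$t_1,\dots,t_d$ at $x$. Being eigenvectors, they form such a system at every point
of the orbit.

Let $V=\spec(\kappa[t_1,\dots,t_d])$ be affine $d$-space over $S_0$, where $G$ acts
on $\kappa$ as given and on each $t_j$ by its character. The equivariant maps
\[
X\longleftarrow X\times_k S_0\longrightarrow V
\]
are \'etale along the diagonal copy of $S_0$, which they carry isomorphically onto
$Gx$ and onto the zero section. They identify $S$ with the Henselization of $V$
along its zero section. The projection $V\to S_0$ now gives $\rho$. It is the only
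retraction of $\iota$ over $k$, since $S_0$ is \'etale over $k$. It remains to
prove that $\iota\rho$ acts as the identity on $F(S)$.

Setting $t_j=0$ is an equivariant endomorphism of $V$ that fixes $S_0$, so it
induces an endomorphism $\epsilon_j$ of $S$. As
$\iota\rho=\epsilon_1\cdots\epsilon_d$, it is enough to show that
$\epsilon_j^*=\id$. Any element of $F(S)$ has the form $\pi^*\beta$ with
$\beta\in F(U)$, where $U\to V$ is an affine equivariant \'etale neighborhood of
$S_0$ and $\pi\colon S\to U$ is the canonical map. Forgetting the coordinate $t_j$
makes $U$ a $G$-curve over $V_j=\spec(\kappa[t_i: i\neq j])$, and $\pi$ and
$\pi\epsilon_j$ induce the same map $S\to V_j$. They therefore define two
equivariant sections of the $G$-curve $U\times_{V_j}S\to S$, and these agree on
$S_0$. Theorem~\ref{thm:suslin}, applied to the pullback of $\beta$, yields
$\epsilon_j^*\pi^*\beta=\pi^*\beta$.
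\end{proof}

\end{document}
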